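# A Short Proof of the Gaussian Approximation for High Dimensional Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a short, self-contained proof of the main theorem of Zhang and Cheng (2014), which bounds the Kolmogorov distance between the maximum of a sum of physically dependent vectors and its Gaussian counterpart. The proof uses one smoothing function, the multinomial logit probability. Along a Slepian interpolation, every error term for this function is bounded by a small multiple of its derivative in the threshold. A deterministic drift therefore makes the interpolation monotone. The same function gives Gaussian anti-concentration after one integration by parts. No blocking, exponential inequality, recursion or earlier central limit theorem is used. The original bound is recovered with the same exponents, under fewer assumptions, and uniformly over orthants.

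## 1. Introduction

Simultaneous inference on many time series, such as a confidence band for a mean vector or a test of many autocovariances, requires the distribution of the largest coordinate of a normalized sum. For independent vectors, Chernozhukov, Chetverikov and Kato [5] showed that a Gaussian maximum approximates this distribution even in exponentially high dimension. Zhang and Cheng [16] extended the result to time series under the physical dependence measure of Wu [14]; see also [17]. Their main result, Theorem 3.3 of [16], underlies their bootstrap procedures.

The proof in [16] approximates both the data and a Gaussian time series by $M$-dependent sequences and interpolates between them using three nested neighborhoods. It controls truncation through large and small blocks, a self-normalized inequality and summability of the dependence measure. It also imports derivative bounds and an anti-concentration inequality.

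Later work treats variants of the theorem under other hypotheses. Zhang and Wu [15] use large and small blocks to reduce to the independent case, and then compare two Gaussian laws. Chang, Chen and Wu [3] obtain faster rates under sub-exponential conditions, using either blocks or a dependency graph theorem, together with Nazarov's inequality [11]. The results of [2, 8] for locally dependent vectors need nondegenerate covariances.

In this paper, we prove Theorem 3.3 of [16] from three standard facts: Gaussian integration by parts, the bound on an expected Gaussian maximum, and Burkholder's inequality. Three observations shorten the argument.

(i) *The interpolation error can be absorbed by a drift.* For the logit function $f$, the second and third derivatives are controlled by the weights $w_j=-\partial_jf$. The interpolation error is then at most $\kappa\sum_j\mathbb Ew_j$, which is exactly the effect of moving all thresholds at speed $\kappa$. We obtain a stochastic ordering, and no boundary probability of a non-Gaussian sum has to be estimated.

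(ii) *One weighted norm handles all coordinates.* In the $L^3$ norm with weights $w_j$, each summand is as small as a single one of its coordinates. The usual one-dimensional argument for local dependence then applies.

(iii) *Truncation costs only a shift.* When no observation is truncated, the centered truncated sum differs from the original sum by a constant. Third moments bound this constant, so no concentration inequality is needed.

Several ingredients are due to others. The log-sum-exp smoothing and its stability under small shifts come from [4, 5], the Slepian–Stein interpolation from [13, 5], and the two-neighborhood expansion from [1]. The $M$-dependent approximation is that of [10]. The fact that the error is concentrated near the boundary was exploited in [6] through a recursive inequality. The logit function is the selector of Gao and Zhang [9], and logistic smoothing is also used by Chernozhukov, Chetverikov, Kato and Koike [7], who derive Gaussian boundary estimates from its weights. These two papers concern independent vectors and reach sharper rates by longer arguments. We claim no priority for Lemmas 2.1, 2.2 or S.1. Our contribution is the monotone interpolation of Proposition 2.1, which we have not seen elsewhere, and the short route from it to the theorem.

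Section 2 introduces the smoothing function and states the results, first for $M$-dependent and then for weakly dependent series. Complete proofs follow in the supplementary material. The bootstrap applications of [16] are not revisited.

## 2. Gaussian Approximation Theory

Let $x_1,\dots,x_n$ be centered random vectors in $\mathbb R^p$ with finite second moments. Put $X=n^{-1/2}\sum_{i=1}^nx_i$ and let $Y\sim N(0,\operatorname{cov}X)$. The covariance may be singular. Define

$$
\rho_n=\sup_{t\in\mathbb R}\Big|P\big(\max_jX_j\le t\big)-P\big(\max_jY_j\le t\big)\Big|,
\qquad
\rho_n^*=\sup_{t\in\mathbb R^p}\big|P(X\le t)-P(Y\le t)\big|,
$$

where vector inequalities are coordinatewise. Clearly $\rho_n\le\rho_n^*$.

A scalar added to a vector is added to every coordinate. We write $|\cdot|_\infty$ for the largest absolute entry of a vector or matrix, $\|\cdot\|_q$ for the $L^q$ norm, and $\langle\cdot,\cdot\rangle$ for the entrywise inner product of matrices. The $k$th derivative of $f$ in directions $a_1,\dots,a_k$ is $D^kf(z)[a_1,\dots,a_k]$.

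### 2.1. General framework: logit smoothing

For $\beta>0$ and $z,a\in\mathbb R^p$, define

$$
f(z)=\frac1{1+\sum_{j=1}^pe^{\beta z_j}},\qquad
w_j(z)=-\partial_jf(z)=\beta e^{\beta z_j}f(z)^2,\qquad
|a|_z=\Big(\sum_{j=1}^pw_j(z)|a_j|^3\Big)^{1/3}.
$$

The function $f$ takes values in $(0,1)$ and decreases in each coordinate. If $\lambda>0$ and $pe^{-\beta\lambda}\le\gamma$, then

$$
f(z+\lambda)-\gamma\;\le\;\mathbf 1\{z\le0\}\;\le\;f(z-\lambda)+\gamma. \tag{1}
$$

Indeed, $1-f(z-\lambda)\le pe^{-\beta\lambda}$ when $z\le0$, and $f(z+\lambda)\le e^{-\beta\lambda}$ otherwise.

**Lemma 2.1.** *For all $z,v,a,b,c\in\mathbb R^p$,*

*(i) $w_j(z+v)\le e^{3\beta|v|_\infty}w_j(z)$ for every $j$;*

*(ii) $\sum_{j,k}|\partial_j\partial_kf(z)|\le3\beta\sum_jw_j(z)$;*

*(iii) $|D^3f(z)[a,b,c]|\le13\beta^2\,|a|_z|b|_z|c|_z$.*

The next lemma is a smoothed form of Nazarov's inequality. Its bound does not depend on $\beta$.

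**Lemma 2.2.** *Let $Y\sim N(0,\Sigma)$ with $0<c_1\le\Sigma_{jj}\le c_2$ for all $j$. For $t\in\mathbb R^p$ and $r\ge0$,*

$$
0\le\mathbb Ef(Y-t-r)-\mathbb Ef(Y-t)\le\frac{\sqrt{2c_2\log(2p)}}{c_1}\,r.
$$

### 2.2. Dependence structure I: $M$-dependent time series

Let $M\ge1$ be an integer. A sequence is $M$-dependent if two of its subfamilies are independent whenever their index sets are more than $M$ apart.

**Proposition 2.1.** *Let $\xi_1,\dots,\xi_n$ be centered $M$-dependent vectors in $\mathbb R^p$ with $|\xi_{ij}|\le2/(\beta M)$ and $\mathbb E|\xi_{ij}|^3\le\mu$ for all $i,j$. Let $W=\sum_i\xi_i$, let $Z\sim N(0,\Gamma)$ for any covariance matrix $\Gamma$, and set*

$$
\kappa=C_0\big(\beta^2M^2n\mu+\beta\,|\Gamma-\operatorname{cov}W|_\infty\big),
$$

*where $C_0$ is a large enough universal constant. Then for all $t\in\mathbb R^p$,*

$$
\mathbb Ef(Z-t+\kappa)\;\le\;\mathbb Ef(W-t)\;\le\;\mathbb Ef(Z-t-\kappa). \tag{2}
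$$

**Remark 2.1.** Let $F_\beta(z)=\beta^{-1}\log\sum_je^{\beta z_j}$ and let $\zeta$ be an independent standard logistic variable. For scalar $t$ we have $f(z-t)=P(F_\beta(z)+\zeta/\beta\le t)$. Thus (2) places $F_\beta(W)+\zeta/\beta$ between $F_\beta(Z)+\zeta/\beta-\kappa$ and $F_\beta(Z)+\zeta/\beta+\kappa$ in the stochastic order.

### 2.3. Dependence structure II: Weakly dependent time series

Suppose that $x_i=\mathcal G_i(\dots,\epsilon_{i-1},\epsilon_i)$, where the $\epsilon_i$ are i.i.d. and the $\mathcal G_i$ are measurable. Let $x_i^{\{m\}}$ be obtained from $x_i$ by replacing $\epsilon_{i-m}$ with an independent copy. Following [14], put

$$
\theta_{m,j,q}=\max_{1\le i\le n}\big\|x_{ij}-x_{ij}^{\{m\}}\big\|_q,\qquad
\Theta_{M,j,q}=\sum_{m\ge M}\theta_{m,j,q}.
$$

When $\mathcal G_i$ does not depend on $i$, these are the quantities used in [16]. Fix an integer $M\ge1$ and numbers $q\ge2$ and $\gamma\in(0,1)$. Set

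$$
l_n=\log(pn/\gamma)\vee1,\qquad \eta=\Big(\sum_{j=1}^p\Theta_{M+1,j,q}^q\Big)^{1/q}.
$$

We first state a bound with a free truncation level.

**Theorem 2.1.** *Assume that, for all $i$ and $j$,*

$$
\mathbb E|x_{ij}|^3\le B,\qquad 0<c_1\le\operatorname{var}(X_j)\le c_2. \tag{3}
$$

*Then for every $u>0$,*

$$
\rho_n^*\lesssim\frac{Mu\,l_n^{3/2}}{\sqrt n}+\frac{B\sqrt{nl_n}}{u^2}+\big(\sqrt{l_n}\,\eta\big)^{q/(1+q)}+\gamma+P\Big(\max_{i,j}|x_{ij}|>u\Big), \tag{4}
$$

*where the implied constant depends only on $c_1,c_2,q$.*

The theorem of Zhang and Cheng corresponds to one choice of $u$. Let $h:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $h(0)=0$, and put $u_n=n^{3/8}M^{-1/2}l_n^{-5/8}$.

**Assumption 2.1.** *For some $\mathfrak D_n>0$ and a constant $K>0$, one of the following holds:*

*(i) $\max_i\mathbb Eh(|x_i|_\infty/\mathfrak D_n)\le1$ and $u_n\ge K\mathfrak D_nh^{-1}(n/\gamma)$;*

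*(ii) $\max_{i,j}\mathbb E\exp(|x_{ij}|/\mathfrak D_n)\le2$ and $u_n\ge K\mathfrak D_nl_n$.*

**Theorem 2.2.** *Under (3) and Assumption 2.1,*

$$
\rho_n\le\rho_n^*\lesssim n^{-1/8}M^{1/2}l_n^{7/8}+\gamma+\big(n^{1/8}M^{-1/2}l_n^{-3/8}\big)^{q/(1+q)}\Big(\sum_{j=1}^p\Theta_{M,j,q}^q\Big)^{1/(1+q)}, \tag{5}
$$

*where the implied constant depends only on $B,c_1,c_2,K,q$.*

**Remark 2.2.** Theorem 2.2 contains Theorem 3.3 of [16]. That theorem asserts (5) for $\rho_n$, with $\Theta_{M,j,q}$ replaced by the larger of the dependence measures of $\{x_i\}$ and of a Gaussian series $\{y_i\}$ with the same autocovariances. The normalized sum of the $y_i$ has the law of $Y$.

The hypotheses there imply ours. Bounded fourth moments give $B$, the quantity $\sigma^{(n)}_{j,j}$ of [16] is $\operatorname{var}(X_j)$, and Assumption 3.1 of [16] implies Assumption 2.1. (In case (ii), [16] prints the bound $1$ in place of $2$; our version covers both readings.) The following hypotheses of [16] are not needed:

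- stationarity and fourth moments;
- uniform summability of the autocovariances and of $m\theta_{m,j,3}$;
- the restriction on the block length $N$, and $u_n\gtrsim l_n^{1/2}$;
- every condition on $\{y_i\}$.

If $x_i$ is a function of $\epsilon_{i-M},\dots,\epsilon_i$ alone, then $\eta=0$ and the proof gives (5) without its last term. This is Theorem 3.2 of [16].

**Remark 2.3.** Taking $u=\{n/(Ml_n)\}^{1/3}$ makes the first two terms of (4) of order $(M^4l_n^7/n)^{1/6}$ for bounded $B$. Whenever the last term of (4) is negligible at this level, the same proof therefore gives the faster rate of [6] and of [3, Corollary 1].

## Supplementary Material

We use the following standard facts and no other outside results.

**(F1)** If $Z\sim N(0,\Gamma)$ and $g$ is continuously differentiable with bounded gradient, then $\mathbb E[Z_jg(Z)]=\sum_k\Gamma_{jk}\,\mathbb E\,\partial_kg(Z)$.

**(F2)** If $Y$ is centered Gaussian in $\mathbb R^p$ with coordinate variances at most $c_2$, then $\mathbb E|Y|_\infty\le\sqrt{2c_2\log(2p)}$.

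**(F3)** For martingale differences $\Delta_i$ and $q\ge2$, $\|\sum_i\Delta_i\|_q^2\le(q-1)\sum_i\|\Delta_i\|_q^2$. This is Burkholder's inequality with the constant of Rio [12, Theorem 2.1].

### S.1. Proofs of the results in Section 2.1

Put $\pi_j=\pi_j(z)=e^{\beta z_j}f(z)$. Then

$$
\sum_j\pi_j=1-f\le1,\qquad w_j=\beta f\pi_j,\qquad \partial_k\pi_j=\beta\big(\mathbf 1\{j=k\}\pi_j-\pi_j\pi_k\big). \tag{S.1}
$$

**Proof of Lemma 2.1.** Part (i) follows from $f(z+v)\le e^{\beta|v|_\infty}f(z)$ and the formula for $w_j$.

Write $\pi(a)=\sum_j\pi_ja_j$, and multiply vectors coordinatewise. Differentiating $Df[a]=-\beta f\pi(a)$ by means of (S.1) gives

$$
\begin{aligned}
D^2f[a,b]&=\beta^2f\,\{2\pi(a)\pi(b)-\pi(ab)\},\\
D^3f[a,b,c]&=\beta^3f\,\{2\pi(ab)\pi(c)+2\pi(ac)\pi(b)+2\pi(bc)\pi(a)-6\pi(a)\pi(b)\pi(c)-\pi(abc)\}.
\end{aligned}
$$

The first formula gives $\sum_{j,k}|\partial_j\partial_kf|\le3\beta^2f\sum_j\pi_j$, which is (ii). In the second, Hölder's inequality for the sub-probability $\pi$ bounds each of the five products by $\{\pi(|a|^3)\pi(|b|^3)\pi(|c|^3)\}^{1/3}$. The absolute values of the coefficients sum to $13$, and $\beta f\pi(|a|^3)=|a|_z^3$. This gives (iii). ∎

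**Proof of Lemma 2.2.** Evaluate $f,\pi_j,w_j$ at $Y-t$. Since $\Sigma_{jk}\le(\Sigma_{jj}+\Sigma_{kk})/2$, we have $\sum_{j,k}\Sigma_{jk}\pi_j\pi_k\le(1-f)\sum_j\Sigma_{jj}\pi_j$. Hence, by (F1) and (S.1),

$$
\mathbb E|Y|_\infty\ge\mathbb E\sum_j\pi_jY_j
=\beta\,\mathbb E\Big[\sum_j\Sigma_{jj}\pi_j-\sum_{j,k}\Sigma_{jk}\pi_j\pi_k\Big]
\ge\beta\,\mathbb E\Big[f\sum_j\Sigma_{jj}\pi_j\Big]\ge c_1\sum_j\mathbb Ew_j .
$$

This holds for every $t$. Now $\frac{d}{dr}\mathbb Ef(Y-t-r)=\sum_j\mathbb Ew_j(Y-t-r)\ge0$, so (F2) completes the proof. ∎

### S.2. Proof of the result in Section 2.2

**Proof of Proposition 2.1.** All implied constants in this proof are universal. Take $Z$, the sequence $\{\xi_i\}$ and a copy $\{\xi_i^*\}$ of it to be mutually independent. For $\sigma\in\{\kappa,-\kappa\}$, define

$$
A_s=\sqrt s\,W+\sqrt{1-s}\,Z-t+(1-s)\sigma,\qquad 0\le s\le1 .
$$

Fix $s\in(0,1)$, and write $A=A_s$ and $\nu=\sum_j\mathbb Ew_j(A)$. The derivatives of $f$ are bounded, so we may differentiate under the expectation. Applying (F1) to $Z$ gives

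$$
\frac d{ds}\mathbb Ef(A_s)=\frac I2+\sigma\nu,\qquad
I=s^{-1/2}\,\mathbb E\,Df(A)[W]-\langle\mathbb ED^2f(A),\Gamma\rangle .
$$

It suffices to show that

$$
|I|\lesssim\big(\beta^2M^2n\mu+\beta|\Gamma-\operatorname{cov}W|_\infty\big)\,\nu. \tag{S.2}
$$

For then $|I|\le\kappa\nu$ when $C_0$ is large, so $s\mapsto\mathbb Ef(A_s)$ is nondecreasing for $\sigma=\kappa$ and nonincreasing for $\sigma=-\kappa$. Comparing $s=0$ with $s=1$ gives (2).

To prove (S.2), put

$$
U_i=\sum_{|k-i|\le M}\xi_k,\qquad V_i=\sum_{|k-i|\le2M}\xi_k,
$$

and define $U_i^*$ in the same way from the copy. Then $\beta|U_i|_\infty\le6$ and $\beta|V_i|_\infty\le10$. By $M$-dependence, $A-\sqrt sU_i$ is independent of $\xi_i$, and $A-\sqrt sV_i$ is independent of $(\xi_i,U_i)$.

For a random vector $a$, let $\|a\|_A=(\mathbb E|a|_A^3)^{1/3}$. This is a weighted $L^3$ norm. Using Lemma 2.1(i), then independence, then Lemma 2.1(i) again, we get

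$$
\|\xi_i\|_A^3\lesssim\sum_j\mathbb E\big[w_j(A-\sqrt sU_i)\,|\xi_{ij}|^3\big]
\le\mu\sum_j\mathbb Ew_j(A-\sqrt sU_i)\lesssim\mu\nu .
$$

Also $\|\xi_i^*\|_A^3\le\mu\nu$ by independence. The triangle inequality now gives

$$
\|\xi_i\|_A+\|\xi_i^*\|_A\lesssim(\mu\nu)^{1/3},\qquad
\|U_i\|_A+\|U_i^*\|_A+\|V_i\|_A\lesssim M(\mu\nu)^{1/3}. \tag{S.3}
$$

Next, let $a,b,v,v'$ be random vectors with $\beta|v|_\infty\le10$ and $\beta|v'|_\infty\le10$. The mean value theorem, Lemma 2.1(i) and (iii), and Hölder's inequality yield

$$
\mathbb E\big|D^2f(A-v)[a,b]-D^2f(A-v')[a,b]\big|\lesssim\beta^2\|a\|_A\|b\|_A\|v-v'\|_A . \tag{S.4}
$$

Since $\xi_i$ is centered, $\mathbb E\,Df(A-\sqrt sU_i)[\xi_i]=0$. Therefore

$$
\begin{aligned}
s^{-1/2}\,\mathbb E\,Df(A)[\xi_i]
&=\int_0^1\mathbb E\,D^2f(A-\tau\sqrt sU_i)[\xi_i,U_i]\,d\tau\\
&=\mathbb E\,D^2f(A-\sqrt sV_i)[\xi_i,U_i]+O(\beta^2M^2\mu\nu)\\
&=\mathbb E\,D^2f(A-\sqrt sV_i)[\xi_i^*,U_i^*]+O(\beta^2M^2\mu\nu)\\
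&=\mathbb E\,D^2f(A)[\xi_i^*,U_i^*]+O(\beta^2M^2\mu\nu).
\end{aligned}
$$

The second and fourth lines use (S.3) and (S.4). The third holds because $(\xi_i,U_i)$ and $(\xi_i^*,U_i^*)$ have the same law and each is independent of $A-\sqrt sV_i$.

Sum over $i$. The copy is independent of $A$, and $\sum_i\mathbb E\,\xi_iU_i^\top=\operatorname{cov}W$, so

$$
I=\langle\mathbb ED^2f(A),\operatorname{cov}W-\Gamma\rangle+O(\beta^2M^2n\mu\nu).
$$

By Lemma 2.1(ii), the first term is at most $3\beta\nu|\Gamma-\operatorname{cov}W|_\infty$ in absolute value. This proves (S.2). ∎

### S.3. Proofs of the main results in Section 2.3

For an integrable function $v_i$ of $(\dots,\epsilon_{i-1},\epsilon_i)$, write $v_i^{(m)}=\mathbb E[v_i\mid\epsilon_{i-m},\dots,\epsilon_i]$. The following is the usual $M$-dependent approximation [10]. We include its proof.

**Lemma S.1.** *Let $v_i=\phi(x_{ij})$, where $\phi$ is $1$-Lipschitz. For $q\ge2$,*

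$$
\Big\|n^{-1/2}\sum_{i=1}^n\big(v_i-v_i^{(M)}\big)\Big\|_q\le\sqrt{q-1}\;\Theta_{M+1,j,q}.
$$

**Proof.** Let $\mathcal H_k=\sigma(\epsilon_k,\epsilon_{k+1},\dots)$, so that $v_i^{(m)}=\mathbb E[v_i\mid\mathcal H_{i-m}]$. By martingale convergence, $v_i-v_i^{(M)}=\sum_{m>M}\Delta_{i,m}$ almost surely, where

$$
\Delta_{i,m}=v_i^{(m)}-v_i^{(m-1)}=\mathbb E\big[\phi(x_{ij})-\phi(x_{ij}^{\{m\}})\mid\mathcal H_{i-m}\big].
$$

Thus $\|\Delta_{i,m}\|_q\le\theta_{m,j,q}$. For fixed $m$, the sequence $\Delta_{n,m},\dots,\Delta_{1,m}$ consists of martingale differences. Apply (F3) and sum over $m>M$. ∎

**Proof of Theorem 2.1.** We may assume $\eta<\infty$. Put $\beta=\sqrt n/(Mu)$ and define

$$
\chi_{ij}=(x_{ij}\wedge u)\vee(-u),\qquad
\xi_i=\frac{\chi_i^{(M)}-\mathbb E\chi_i}{\sqrt n},\qquad
W=\sum_i\xi_i,\qquad X^{(M)}=\frac1{\sqrt n}\sum_ix_i^{(M)}.
$$

Let $(Y,Z)$ be a centered Gaussian vector in $\mathbb R^{2p}$ with the same covariance matrix as $(X,X^{(M)})$. Then $Y$ has the required law, and $Z\sim N(0,\Gamma)$ with $\Gamma=\operatorname{cov}X^{(M)}$.

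*Step 1: comparing $W$ with $Z$.* The $\xi_i$ are centered and $M$-dependent, with $|\xi_{ij}|\le2u/\sqrt n=2/(\beta M)$ and $\mathbb E|\xi_{ij}|^3\le8Bn^{-3/2}$. From $|x_{ij}-\chi_{ij}|\le\min\{|x_{ij}|^3/u^2,\;x_{ij}^2/u\}$, $\mathbb Ex_{ij}=0$ and Jensen's inequality, we obtain

$$
|\mathbb E\chi_{ij}|\le B/u^2,\qquad
\big\|x_{ij}^{(M)}-\sqrt n\,\xi_{ij}\big\|_{3/2}\le2B^{2/3}/u. \tag{S.5}
$$

By Hölder's inequality with exponents $3/2$ and $3$,

$$
\big|\mathbb E\,x_{ij}^{(M)}x_{i'k}^{(M)}-n\,\mathbb E\,\xi_{ij}\xi_{i'k}\big|\le\frac{2B^{2/3}}u\big(B^{1/3}+2B^{1/3}\big)=\frac{6B}u .
$$

Both expectations vanish when $|i-i'|>M$, so $|\Gamma-\operatorname{cov}W|_\infty\le18MB/u$. Since $\beta M=\sqrt n/u$, Proposition 2.1 gives (2) with

$$
\kappa\le26\,C_0B\sqrt n/u^2 .
$$

*Step 2: comparing $X$ with $W$, and $Y$ with $Z$.* Let $R=n^{-1/2}\sum_i(\chi_i-\chi_i^{(M)})$. Lemma S.1 gives $\|R_j\|_q\lesssim\Theta_{M+1,j,q}$. The variable $Y_j-Z_j$ is centered Gaussian, and by Lemma S.1 its standard deviation is

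$$
\|X_j-X_j^{(M)}\|_2\le\Theta_{M+1,j,2}\le\Theta_{M+1,j,q}.
$$

Summing $q$th moments over $j$ yields $\mathbb E|R|_\infty^q+\mathbb E|Y-Z|_\infty^q\lesssim\eta^q$.

On the event $\{\max_{i,j}|x_{ij}|\le u\}$ we have $X-W=R+n^{-1/2}\sum_i\mathbb E\chi_i$. Fix $d>0$ and put $d'=d+B\sqrt n/u^2$. By (S.5) and Markov's inequality,

$$
\omega:=P(|X-W|_\infty>d')+P(|Y-Z|_\infty>d)\lesssim P\Big(\max_{i,j}|x_{ij}|>u\Big)+(\eta/d)^q. \tag{S.6}
$$

*Step 3: conclusion.* Let $H(t)=\mathbb Ef(Y-t)$ and $r=d'+\kappa+d$. Since $f$ is decreasing with values in $(0,1)$, we can pass from $X$ to $W$, then to $Z$ by (2), and then to $Y$. This gives

$$
H(t-r)-\omega\le\mathbb Ef(X-t)\le H(t+r)+\omega\qquad\text{for all }t\in\mathbb R^p.
$$

Take $\lambda=l_n/\beta=Mu\,l_n/\sqrt n$, so that $pe^{-\beta\lambda}\le\gamma$. By (1) and the monotonicity of $H$, both $P(X\le t)$ and $P(Y\le t)$ lie in the interval

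$$
\big[\,H(t-r-\lambda)-\omega-\gamma,\;\;H(t+r+\lambda)+\omega+\gamma\,\big].
$$

Lemma 2.2 bounds its length. Using $\log(2p)\le2l_n$, we conclude that

$$
\rho_n^*\lesssim\sqrt{l_n}\,\Big(\frac{Mu\,l_n}{\sqrt n}+\frac{B\sqrt n}{u^2}+d\Big)+\omega+\gamma .
$$

Insert (S.6) and choose $d=\eta^{q/(1+q)}l_n^{-1/(2+2q)}$, or let $d\downarrow0$ if $\eta=0$. Then $\sqrt{l_n}\,d$ and $(\eta/d)^q$ both equal $(\sqrt{l_n}\,\eta)^{q/(1+q)}$, and (4) follows. ∎

**Proof of Theorem 2.2.** Let $\delta=n^{-1/8}M^{1/2}l_n^{7/8}$. We may assume $\delta\le1$, since otherwise (5) is trivial. Apply Theorem 2.1 with $u=u_n/K$.

The first two terms of (4) equal $\delta/K$ and $BK^2\delta^2$, and both are $\lesssim\delta$. For the third term, note that

$$
\sqrt{l_n}\le\sqrt{l_n}/\delta=n^{1/8}M^{-1/2}l_n^{-3/8}
\qquad\text{and}\qquad\Theta_{M+1,j,q}\le\Theta_{M,j,q}.
$$

It is therefore at most the last term of (5).

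Finally, the union bound and Markov's inequality show that $P(\max_{i,j}|x_{ij}|>u)$ is at most $n/h(u/\mathfrak D_n)\le\gamma$ under Assumption 2.1(i). It is at most $2npe^{-l_n}\le2\gamma$ under Assumption 2.1(ii). This proves (5). ∎
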